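# A short proof of the Bonatti–Zhang theorems on partially hyperbolic diffeomorphisms with neutral center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti and Zhang proved that a transitive partially hyperbolic diffeomorphism with one-dimensional topologically neutral center preserves a continuous center metric, and they classified these diffeomorphisms in dimension three. We give short proofs of both results at full strength. A Livšic argument produces a center flow commuting with the diffeomorphism. In dimension three, an order argument shows that the resulting action of $\mathbb Z\times\mathbb R$ is not faithful, and the classification follows. We use no 3-manifold topology and no earlier classification theorem.

## 1. Introduction

Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed connected manifold $M$, with splitting $E^s\oplus E^c\oplus E^u$ into nonzero bundles. Throughout, we assume that:

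- $\dim E^c=1$;
- $f$ is *transitive*: it has a dense orbit;
- the center is *topologically neutral*: for each $\varepsilon>0$ there is $\delta>0$ such that, if a $C^1$ path $\sigma$ tangent to $E^c$ has length at most $\delta$, then every $f^n\sigma$, $n\in\mathbb Z$, has length at most $\varepsilon$.

A *center arc* is a point or a locally injective path in a center leaf, up to reparametrization and reversal. A *center metric* is a function on center arcs that is positive on nondegenerate arcs, additive under subdivision, and continuous along $C^0$-continuous families of center paths.

We prove the three main theorems of [BZ].

**Theorem A.** *There is an $f$-invariant center metric. It is unique up to a positive factor, and it is invariant under the strong stable and strong unstable holonomies.*

**Theorem B.** *If $E^c$ has an orientation preserved by $f$, then $f$ commutes with a continuous flow $\varphi$ whose orbits are the center leaves.*

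**Theorem C.** *If $\dim M=3$, then, up to a finite lift and an iterate, $f$ is topologically conjugate to one of the following:*

1. *a skew product by circle rotations over a linear Anosov map of $\mathbb T^2$;*
2. *the time-one map of a transitive topological Anosov flow.*

In (1), a skew product by rotations is an automorphism of a principal circle bundle, possibly nontrivial. The definition of a topological Anosov flow is recalled in §5.

### Previous proofs

Bonatti and Zhang [BZ] prove Theorem A by studying limits of iterates of $f$ as maps between center leaves. They build metrics on a residual set of leaves, prove that these are compatible and holonomy invariant, and extend them to $M$. Their proof of Theorem C also uses:

- Rosenberg's theorem on foliations by planes;
- the Hammerlindl–Potrie classification on $\mathbb T^3$;
- Epstein's hierarchy of bad sets and a shadowing lemma for compact leaves;
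- a count of intersections of center-stable and center-unstable annuli;
- the two classification theorems of Bonatti and Wilkinson [BW].

Later, Espitia, Martinchich and Potrie [EMP] and Feng [F] independently treated the larger class with quasi-isometric center in dimension three. They obtain a skew product or a discretized Anosov flow. To get the rotations and the constant time of Theorem C from this, one still needs Theorem A. The proof in [EMP] uses the Hammerlindl–Potrie classification, the theorems of Novikov and Candel, and the theory of collapsed Anosov flows. The proof in [F] goes through completeness of the invariant foliations and a study of compact periodic center leaves. Fenley and Potrie [FP] give a more general classification, in terms of collapsed Anosov flows. We do not reprove these generalizations.

### What is new

The theorems are those of [BZ]. The new part is the proof, which rests on two propositions.

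- **Proposition 3.** If $f^n x$ is close to $x$, then $f^n$ almost preserves the lengths of center arcs at $x$. This gives the center flow on all of $M$ at once, with no extension step.
- **Proposition 8.** In dimension three, $f^k\varphi_T=\mathrm{id}$ for some $(k,T)\ne(0,0)$. The cases $k=0$ and $k\neq0$ are the two cases of Theorem C.

Several ideas are borrowed. Lemma 4 follows Livšic [L]. The argument for Lemma 1 and the use of Hölder's theorem come from [BZ]. The first intersection points in Lemma 7 are due to Bonatti and Langevin [BL]; an analogue for annuli is used in [BZ]. Lemma 6 resembles a lemma of Barthelmé and Gogolev in the appendix of [EMP]. The measures in §5 are built as by Plante [P] and Margulis [M]. Everything we need from these sources is proved below.

## 2. Background

We use the Arzelà–Ascoli, Brouwer and Schauder–Tychonoff theorems, and the following three results, which [BZ] also quotes.

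- **Stable manifolds** [HPS]. The bundles $E^s$ and $E^u$ are tangent to unique invariant foliations $W^s$ and $W^u$, whose leaves are injectively immersed Euclidean spaces.
- **Integrability** [HHU, Theorem 7.5]. A topologically neutral center is uniquely integrable, to a foliation $W^c$. Moreover, there are invariant foliations $W^{cs}$ and $W^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$.
- **Hölder's theorem** [N, §2.2]. If a group acts freely on $\mathbb R$ by homeomorphisms, then it has an injective homomorphism $\rho$ into $(\mathbb R,+)$ such that $\rho(g)<\rho(g')$ exactly when $g(0)<g'(0)$.

Write $d^*$ for the distance in the leaves of $W^*$. Write $W^*_{\rm loc}(x)$ for the plaque at $x$, a closed disc of fixed small size in the leaf. We use two standard local facts.

**(P1)** If $d(x,y)$ is small, then $W^s_{\rm loc}(x)\cap W^{cu}_{\rm loc}(y)$ is a single point. This point depends continuously on $(x,y)$, and its distance to $x$ tends to $0$ uniformly with $d(x,y)$. The same holds for $W^s_{\rm loc}(x)\cap W^c_{\rm loc}(y)$ when $d^{cs}(x,y)$ is small. Both statements also hold with $s$ and $u$ exchanged.

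**(P2)** Two paths in one leaf that start close in the leaf and stay close in $M$ also stay close in the leaf. (The two distances are comparable on plaques, so the leaf distance can never reach the plaque size.)

Recall also that if a homeomorphism of a compact metric space without isolated points has a dense orbit, then a residual set of points have dense forward and dense backward orbits.

**Lemma 1.** *Every lift $\hat f$ of an iterate $f^k$, $k\ge1$, to a connected finite cover $\hat M$ is transitive.*

*Proof.* The preimage of a dense $f$-orbit is dense in $\hat M$ and is a finite union of $\hat f$-orbits. So the closure $\Omega$ of one of them has nonempty interior $U$. As $U$ is invariant, $\Omega=\overline U$. Choose $y\in U$ with both half-orbits dense in $\Omega$.

Since $U$ is open and invariant, it contains $W^u_{\rm loc}(\hat f^ny)$ and $W^s_{\rm loc}(\hat f^{-n}y)$ for all large $n$. By neutrality, it also contains center arcs of a fixed radius around all the points $\hat f^ny$. Taking limits, we see that $\Omega$ is saturated by $W^s$, $W^c$ and $W^u$. By (P1), $\Omega$ is open, so $\Omega=\hat M$. ∎

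## 3. The center flow and the center metric

Until the last paragraph of this section, assume that $E^c$ has an orientation preserved by $f$.

Let $\psi$ be the flow along $W^c$ with unit Riemannian speed. For small $\eta\ne0$, the map $\psi_\eta$ has no fixed point. This implies that nearby center paths have nearly equal lengths:

**(P3)** Let $a_i,b_i$ be continuous functions on a compact interval containing $0$, with $a_i(0)=b_i(0)=0$ and with the $a_i$ uniformly bounded. If $d(\psi_{a_i(t)}x_i,\psi_{b_i(t)}y_i)\to0$ uniformly in $t$, then $a_i-b_i\to0$ uniformly.

Indeed, $d(x_i,y_i)\to0$, so $d(\psi_{a_i(t)}y_i,\psi_{b_i(t)}y_i)\to0$ uniformly. Fix a small $\eta>0$. Since $\min_z d(z,\psi_\eta z)>0$, for large $i$ the function $|a_i-b_i|$ never equals $\eta$. It vanishes at $0$, so it stays below $\eta$.

Let $A^n_x(t)$ be the signed length of the image under $f^n$ of the center arc of signed length $t$ starting at $x$. Then $A^n_x$ is an increasing homeomorphism of $\mathbb R$ fixing $0$. It depends continuously on $x$, and

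$$
f^n\psi_t x=\psi_{A^n_x(t)}f^nx,\qquad
A^{m+n}_x=A^m_{f^nx}\circ A^n_x,\qquad
A^n_x(r+t)=A^n_x(r)+A^n_{\psi_rx}(t). \tag{1}
$$

Neutrality says that the maps $A^n_x$ have a common modulus of continuity $\kappa$:

$$|A^n_x(t)-A^n_x(r)|\le\kappa(|t-r|),\qquad \lim_{\delta\to0}\kappa(\delta)=0 .$$

The family $\{A^n_x\}$ is closed under inversion. By Arzelà–Ascoli, its closure $\mathcal K$ for locally uniform convergence is a compact subset of the topological group $\mathrm{Homeo}_+(\mathbb R)$.

For sequences in $\mathcal K$, write $A_i\approx B_i$ if $A_i-B_i\to0$ locally uniformly. By compactness, this is equivalent to $A_i^{-1}\approx B_i^{-1}$.

The next lemma is the usual closing lemma for center plaques.

**Lemma 2.** *Suppose that $n_i\to+\infty$ and $d(x_i,f^{n_i}x_i)\to0$. For large $i$ there are points $w_i,p_i$ and numbers $\theta_i\to0$ such that*

$$d^s(x_i,w_i)\to0,\qquad d^u(f^{n_i}w_i,f^{n_i}p_i)\to0,\qquad f^{n_i}p_i=\psi_{\theta_i}p_i .$$

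*Proof.* We drop the index $i$. We have $d(x,f^nw)\to0$ uniformly for $w\in W^s_{\rm loc}(x)$. So

$$w\longmapsto W^s_{\rm loc}(x)\cap W^{cu}_{\rm loc}(f^nw)$$

is a continuous self-map of the disc $W^s_{\rm loc}(x)$. Let $w$ be a fixed point, given by Brouwer's theorem. By (P1), $d^s(x,w)\to0$ and $d^{cu}(w,f^nw)\to0$.

It follows that $d^{cu}(f^{-n}v,f^nw)\to0$ uniformly for $v\in W^u_{\rm loc}(f^nw)$. So

$$v\longmapsto W^u_{\rm loc}(f^nw)\cap W^c_{\rm loc}(f^{-n}v)$$

is a continuous self-map of $W^u_{\rm loc}(f^nw)$. Take a fixed point $v$ and put $p=f^{-n}v$. By (P1), $d^u(f^nw,v)\to0$ and $d^c(p,v)\to0$. ∎

**Proposition 3.** *If $n_i\to+\infty$ and $d(x_i,f^{n_i}x_i)\to0$, then $A^{n_i}_{x_i}\approx\mathrm{id}$.*

*Proof.* Take $w,p,\theta$ from Lemma 2, again dropping the index. We show that

$$A^n_x\approx A^n_w\approx A^n_p\approx \mathrm{id}.$$

By (P2), $d^{cs}(\psi_tx,\psi_tw)\to0$ locally uniformly in $t$. By (P1), these two points are joined by a short stable arc followed by a short center arc. All forward iterates of both arcs are short. Hence $d(f^n\psi_tx,f^n\psi_tw)\to0$ locally uniformly, and (P3) gives $A^n_x\approx A^n_w$.

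The same argument for $f^{-1}$ gives $A^{-n}_{f^nw}\approx A^{-n}_{f^np}$. Taking inverses gives $A^n_w\approx A^n_p$.

Finally, put $B(t)=\theta+A^n_p(t)$, so that $f^n\psi_tp=\psi_{B(t)}p$. Thus $B$ describes $f^n$ on the leaf $W^c(p)$ in the arclength parameter. In particular, every $B^j$, $j\in\mathbb Z$, has modulus of continuity $\kappa$. There are two cases.

- *$B$ has a fixed point.* Then $B=\mathrm{id}$. Otherwise some non-fixed $t$ converges to a fixed point $e$ under forward or backward iteration, and $|t-e|\le\kappa(|B^jt-e|)\to0$, a contradiction.
- *$B$ has no fixed point.* Then the intervals with endpoints $B^j(0)$ and $B^j(\theta)=B^{j+1}(0)$ tile $\mathbb R$. Each has length at most $\kappa(|\theta|)$, and $B$ maps each to the next.

In both cases $|B(t)-t|\le2\kappa(|\theta|)$ for all $t$. Since $\theta\to0$, we get $A^n_p\approx\mathrm{id}$. ∎

**Lemma 4.** *There is a continuous map $x\mapsto H_x$ from $M$ to $\mathcal K$ such that $H_{fx}=A^1_x\circ H_x$.*

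*Proof.* Let $x_0$ have a dense forward orbit. Let $Z\subset M\times\mathcal K$ be the set of limit points of $(f^mx_0,A^m_{x_0})$ as $m\to+\infty$. It is compact, projects onto $M$, and is invariant under $(x,H)\mapsto(fx,A^1_x\circ H)$.

Suppose that $(x,H)$ and $(x,H')$ are limits along times $m_i$ and $m_i'$. Passing to a subsequence of $(m_i')$, we may assume that $n_i=m_i'-m_i\to+\infty$. By (1) and Proposition 3,

$$H'\circ H^{-1}=\lim A^{n_i}_{f^{m_i}x_0}=\mathrm{id}.$$

So $Z$ is the graph of a map. This map is continuous because $Z$ is compact. ∎

### Proof of Theorem B

Let $\mathcal T$ be the set of continuous functions $\tau:M\to\mathbb R$ satisfying $\tau(fx)=A^1_x(\tau(x))$. These are the invariant continuous fields of center arcs.

For each $c\in\mathbb R$, the function $x\mapsto H_x(c)$ belongs to $\mathcal T$. Conversely, if $\tau\in\mathcal T$, then $H_x^{-1}(\tau(x))$ is continuous and $f$-invariant, hence constant. Therefore

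$$\tau\mapsto\tau(x_0)\ \text{ is a bijection from }\mathcal T\text{ to }\mathbb R. \tag{2}$$

For $\tau\in\mathcal T$, put $\psi^\tau(x)=\psi_{\tau(x)}(x)$. By (1), $\psi^\tau$ commutes with $f$. Again by (1), $\mathcal T$ is closed under the concatenation

$$(\sigma*\tau)(x)=\tau(x)+\sigma(\psi^\tau x).$$

We have $\psi^{\sigma*\tau}=\psi^\sigma\psi^\tau$, and $*$ is associative with neutral element $0$.

Given $\tau$, choose $c$ so that the function $\sigma(x)=H_x(c)$ satisfies $\sigma(\psi^\tau x_0)=-\tau(x_0)$. Then $\sigma*\tau$ vanishes at $x_0$, so it is $0$ by (2). Hence $\mathcal T$ is a group.

Under the bijection (2), left multiplication by $\sigma$ becomes the continuous map $t\mapsto t+\sigma(\psi_tx_0)$. So $\mathcal T$ acts freely and transitively on $\mathbb R$ by homeomorphisms. Let $\rho$ be given by Hölder's theorem. Its image is a subgroup of $\mathbb R$ that is order-isomorphic to $\mathbb R$. Such a subgroup is dense and order-complete, so it is all of $\mathbb R$.

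Put $\tau_t=\rho^{-1}(t)$. Then $\tau_t(x)=H_x(h(t))$, where $h$ is an increasing bijection of $\mathbb R$, hence a homeomorphism. Therefore

$$\varphi_t(x):=\psi^{\tau_t}(x)=\psi_{H_x(h(t))}(x)$$

is a continuous flow. It commutes with $f$, and its orbits are the center leaves. ∎

### The flow permutes the strong leaves

Fix $t$, and let $y\in W^s_{\rm loc}(x)$ be very close to $x$. By (P2) and (P1), there is a small $\theta$ with $\varphi_{t+\theta}y\in W^s_{\rm loc}(\varphi_tx)$.

Since $\varphi_t$ is uniformly continuous and commutes with $f$, the points $\varphi_ty$ and $\varphi_tx$ are forward asymptotic under $f$. Hence so are $\varphi_ty$ and $\varphi_\theta\varphi_ty$. It follows that $\varphi_\theta$ fixes every $\omega$-limit point of $\varphi_ty$. As $\theta$ is small, $\theta=0$.

Thus $\varphi_t$ maps stable leaves continuously into stable leaves, and so does its inverse. The same argument applies to unstable leaves. We conclude that

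$$\varphi_t:W^{*}(x)\to W^{*}(\varphi_tx)\ \text{ is a homeomorphism for } *=s,u. \tag{3}$$

### Proof of Theorem A

Give the arc $(\varphi_rx)_{0\le r\le t}$ the length $\ell=t$. This function is positive, additive and $f$-invariant. For the arc of signed Riemannian length $a$ starting at $x$, it equals $|h^{-1}(H_x^{-1}(a))|$, so it is continuous by (P3). By (3), a strong holonomy taking $x$ to $y$ has the form $\varphi_tx\mapsto\varphi_ty$. It therefore preserves $\ell$.

Let $\ell'$ be another invariant center metric. The $\ell'$-length of $(\varphi_rx)_{0\le r\le t}$ is a continuous invariant function of $x$, so it is a constant $c(t)$. The function $c$ is additive and positive on $(0,\infty)$. Hence $c(t)=c(1)t$ and $\ell'=c(1)\ell$.

Now drop the orientation assumption. If $E^c$ is orientable, put $\hat f=f$. Otherwise, let $\hat f$ be the natural lift of $f$ to the orientation cover of $E^c$; it commutes with the deck involution. By Lemma 1, the oriented case applies to $\hat f^2$ and gives a metric $\ell$. By uniqueness, $\hat f$ and the deck involution multiply $\ell$ by positive constants. Their squares preserve $\ell$, so these constants equal $1$. Thus $\ell$ descends to an $f$-invariant center metric on $M$. Uniqueness and holonomy invariance follow from the same properties on the cover. ∎

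## 4. In dimension three the action is not faithful

Let $\dim M=3$. Pass to a connected finite cover and an iterate so that the three bundles are oriented and $f$ preserves their orientations. By Lemma 1, $f$ is still transitive.

The abelian group $G=\mathbb Z\times\mathbb R$ acts on $M$ by $(n,t)\cdot x=f^n\varphi_tx$. The strong leaves are oriented lines. By (3) and continuity in $t$, each element of $G$ maps strong leaves to strong leaves by increasing homeomorphisms.

In this section, arcs are compact and nondegenerate unless stated otherwise. *A stable arc and an unstable arc meet in a finite set*, because they are $C^1$ curves that are nowhere tangent to each other.

**Lemma 5.** *If $I$ is an unstable arc and $J$ is a stable arc, then $GI\cap GJ$ is dense in $M$.*

*Proof.* Take a point with dense forward orbit close to an interior point of $I$. By (P1), its stable plaque meets the interior of some arc $\varphi_tI$, at a point $x$. The forward orbit of $x$ is also dense, and $W^u_{\rm loc}(f^nx)\subset GI$ for large $n$.

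So $W^u_{\rm loc}(y)\subset GI$ for a dense set of points $y$. Symmetrically, $W^s_{\rm loc}(y')\subset GJ$ for a dense set of points $y'$. When $y$ and $y'$ are close, the point $W^s_{\rm loc}(y')\cap W^{cu}_{\rm loc}(y)$ is close to both. It lies on the center leaf of a point of $W^u_{\rm loc}(y)$, so it belongs to $GI\cap GJ$. ∎

**Lemma 6.** *If $g\in G$ preserves an unstable arc $I$ and a stable arc $J$, then $g$ acts as the identity.*

*Proof.* Let $g_1,g_2\in G$. Since $G$ is abelian, $g$ preserves the arc $g_1I$ and its finite subset $g_1I\cap g_2J$. As $g$ is increasing on the arc, it fixes this subset pointwise. So $g$ fixes every point of the dense set $GI\cap GJ$. ∎

**Lemma 7.** *If a subgroup $\Gamma\cong\mathbb Z^2$ of $G$ fixes a point $p$, then some nonzero element of $\Gamma$ acts as the identity.*

*Proof.* Apply Lemma 5 to arcs in $W^u(p)\setminus\{p\}$ and $W^s(p)\setminus\{p\}$. This gives a point $q\in Gp$, a component $U$ of $W^u(p)\setminus\{p\}$ and a component $S$ of $W^s(q)\setminus\{q\}$ such that $U\cap S\ne\emptyset$. The group $\Gamma$ fixes $q$ and preserves $U$ and $S$. Order these rays away from $p$ and $q$.

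Call $z\in U\cap S$ a *first intersection* if the segments $(p,z]^u\subset U$ and $(q,z]^s\subset S$ meet only at $z$. The set $P$ of first intersections is $\Gamma$-invariant. It is nonempty: for any $z\in U\cap S$, the first point along $U$ of the finite set $(p,z]^u\cap(q,z]^s$ belongs to $P$.

By the definition of $P$, the rays $U$ and $S$ induce opposite orders on it. So if $z,z'\in P$ and $z$ precedes $z'$ in $U$, then all points of $P$ between them lie in the finite set $(p,z']^u\cap(q,z]^s$. Hence $P$ is order-isomorphic to an interval of $\mathbb Z$, and its group of order automorphisms is cyclic.

Since $\mathbb Z^2$ does not embed in a cyclic group, some nonzero $g\in\Gamma$ fixes $P$ pointwise. For $z\in P$, this element preserves $[p,z]^u$ and $[q,z]^s$. Lemma 6 applies. ∎

**Proposition 8.** *Some nonzero element of $G$ acts as the identity.*

*Proof.* Apply Lemma 2 to the returns of a recurrent point. This gives a point $p$ fixed by some $g=(k,\theta)\in G$ with $k\ge1$. The fixed set of $g$ is closed and $G$-invariant.

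By compactness, the sequence $(\varphi_{2j}p)_{j\ge0}$ has pairs of terms arbitrarily close to each other. Applying (P1) to such a pair gives points

$$x\in W^c(p),\qquad y=\varphi_Tx\ \text{ with }T\ge1,\qquad z\in W^s_{\rm loc}(x)\cap W^u_{\rm loc}(y).$$

The segments $[x,z]^s$ and $[y,z]^u$ may be degenerate, and they can be made as short as we like.

The element $g$ fixes $x$ and $y$. By uniform continuity and (P2), it maps both segments to short segments. So $gz\in W^s_{\rm loc}(x)\cap W^{cu}_{\rm loc}(y)=\{z\}$. If $z\notin\{x,y\}$, then Lemma 6 shows that $g$ acts as the identity.

Otherwise, $\varphi_Tx$ lies in $W^s(x)$ or in $W^u(x)$. Then $d(f^nx,\varphi_Tf^nx)\to0$ as $n\to+\infty$ or as $n\to-\infty$. Any corresponding limit point of $f^nx$ is fixed by both $(0,T)$ and $(k,\theta)$. These two elements generate a copy of $\mathbb Z^2$, so Lemma 7 applies. ∎

## 5. Proof of Theorem C

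We keep the setting of §4. By Proposition 8, $f^k=\varphi_T$ for some $(k,T)\ne(0,0)$ with $k\ge0$. No positive iterate of $f$ is the identity, so $T\ne0$.

### Case $k>0$: a topological Anosov flow

Put $\Phi_t=\varphi_{Tt}$. Then $\Phi_1=f^k$, and $\Phi$ is transitive by Lemma 1. It is a continuous flow without fixed points. Its orbits are $C^1$ curves tangent to $E^c$, and it preserves the transverse foliations $W^{cs}$ and $W^{cu}$.

Such a flow is *topologically Anosov* if it satisfies the following two conditions, together with their analogues for $W^{cu}$ in negative time.

1. If $y\in W^{cs}(x)$, then $d(\Phi_tx,\Phi_{\beta(t)}y)\to0$ as $t\to+\infty$, for some increasing homeomorphism $\beta$ of $\mathbb R$.
2. There is $\delta>0$ with the following property. If $\beta$ is an increasing homeomorphism fixing $0$, and $d(\Phi_tx,\Phi_{\beta(t)}y)\le\delta$ for all $t\ge0$, then $x\in W^{cs}_{\rm loc}(y)$.

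Condition 2 and its analogue give expansiveness. By symmetry, it suffices to check the two conditions as stated.

For condition 1, the sets $\bigcup_rW^s(\Phi_rx)$ partition each leaf of $W^{cs}$, by (3). They are open in the leaf by (P1), so each is a whole leaf. Thus $\Phi_ry\in W^s(x)$ for some $r$. Then $d(\Phi_tx,\Phi_{t+r}y)\to0$ along integer times, and hence along all times by uniform continuity.

For condition 2, take $\delta$ small and put

$$z(t)=W^u_{\rm loc}(\Phi_tx)\cap W^{cs}_{\rm loc}(\Phi_{\beta(t)}y).$$

For $t'$ near $t$, the point $\Phi_{t'-t}z(t)$ lies in both plaques that define $z(t')$, by (3). So $\Phi_{-t}z(t)$ is locally constant, and $z(t)=\Phi_tz(0)$. In particular, $f^{kn}z(0)\in W^u_{\rm loc}(f^{kn}x)$ for all $n\ge0$. This forces $z(0)=x$, as required.

### Case $k=0$: a skew product

Let $T>0$ be minimal with $\varphi_T=\mathrm{id}$.

*The circle bundle.* The group $\mathbb R/T\mathbb Z$ acts on $M$ with finite stabilizers. An element fixing $x$ acts on the lines $W^s(x)$ and $W^u(x)$ by increasing maps of finite order. It therefore fixes both lines pointwise, and it is trivial by Lemma 6. So the action is free.

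By freeness and compactness, a small enough disc transverse to $E^c$ meets each orbit at most once. These discs are local sections. They make the quotient map $\pi:M\to\Sigma$ a principal circle bundle over a closed connected surface. Since $f$ commutes with $\varphi$, it is a bundle automorphism over a homeomorphism $F$ of $\Sigma$. It remains to show that $F$ is conjugate to a linear Anosov map.

The traces of $W^{cs}$ and $W^{cu}$ on the sections define transverse oriented foliations $\mathcal S$ and $\mathcal U$ of $\Sigma$. Their leaves are the projections of the strong leaves. If $\varphi_tx\in W^s(x)$, then $\varphi_t$ fixes the $\omega$-limit points of $x$, so $\varphi_t=\mathrm{id}$. Thus $\pi$ is injective on stable leaves, and likewise on unstable leaves. All leaves of $\mathcal S$ and $\mathcal U$ are therefore lines.

Cover $\Sigma$ by the interiors of finitely many closed product rectangles $R_j$. Each leaf, being noncompact, crosses some $R_j$ infinitely often.

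*Transverse measures.* Consider families $\mu$ of Radon measures on the leaves of $\mathcal U$, with the vague topology. For each $j$, choose a compactly supported continuous function $\chi_j\ge0$ on a leaf of $\mathcal U$, equal to $1$ on a side of $R_j$. Put

$$N(\mu)=\sum_j\int\chi_j\,d\mu .$$

Let $\mathcal C$ be the convex set of families that are invariant under sliding along $\mathcal S$ and satisfy $N(\mu)=1$. It is compact, because every compact $\mathcal U$-arc splits into finitely many pieces that slide into the chosen sides.

The set $\mathcal C$ is also nonempty. Let $\mu_n$ count intersections with compact arcs $J_n$ that exhaust a leaf of $\mathcal S$. Then $N(\mu_n)\to\infty$. Sliding inside a rectangle changes $\mu_n$ by at most two unit masses, one for each end of $J_n$. So $\mu_n/N(\mu_n)$ accumulates on an element of $\mathcal C$.

By Schauder–Tychonoff, the map $\mu\mapsto F^*\mu/N(F^*\mu)$ has a fixed point $\mu\in\mathcal C$. Thus $F^*\mu=\lambda\mu$ for some $\lambda>0$.

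This $\mu$ has no atoms, since an atom would give infinite mass to a side of some $R_j$. Its support is nonempty, $F$-invariant and saturated by $\mathcal S$. By Lemma 5, the support meets every nondegenerate $\mathcal U$-arc. So every such arc has positive measure.

Symmetrically, there is a family $\nu$ on the leaves of $\mathcal S$ with the same properties and with $F^*\nu=\lambda'\nu$.

*Linear coordinates.* On each rectangle, use signed $\mu$-measure and signed $\nu$-measure as coordinates. These charts are homeomorphisms, and their transition maps are locally translations. Since $\Sigma$ is compact and connected, the coordinate vector fields generate a transitive, locally free action of $\mathbb R^2$. Hence $\Sigma=\mathbb R^2/\Lambda$ for a lattice $\Lambda$.

In these coordinates $F$ is affine, with linear part $\mathrm{diag}(\lambda,\lambda')$. Arcs of $\mathcal U$ shrink under backward iteration and arcs of $\mathcal S$ shrink under forward iteration, so $\lambda>1>\lambda'$. In particular, $F$ has a fixed point. Taking this point as the origin makes $F$ a linear Anosov map of $\mathbb T^2$. This proves Theorem C. ∎
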